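\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{Word measures on compact groups}
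\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word $w$ in a free group induces a measure on every compact group. Hanany and Puder conjectured that in any natural family of groups an irreducible character $\chi$ has expectation $O(\chi(1)^{1-\pi(w)})$, where $\pi(w)$ is the primitivity rank. The positive evidence has come one family at a time, and the conjecture was recently refuted for symmetric groups. By factoring the expectation through intermediate modules, we prove it for all families of compact groups with bounded moments in two cases: when $\pi(w)\leq 2$, and when $\chi$ has the least possible degree. We also settle the version for finite general linear groups posed by Ernst-West, Puder and Seidel, which is true on two generators and false on three. For symmetric groups we determine the optimal bound that replaces the conjecture.
\end{abstract}

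\section{Introduction}

Let $F$ be a free group with a finite basis $B$, and let $G$ be a compact group. Substituting independent Haar random elements for the letters of $w\in F$ gives a random element of $G$, whose distribution is recorded by the numbers
$$\EE_w[\chi]=\int_{G^B}\chi(w(g))\,dg,\qquad \chi\in\mathrm{Irr}(G).$$
These numbers are closely tied to the \emph{primitivity rank}
$$\pi(w)=\min\{\rk J\mid w\in J\leq F,\ w\text{ belongs to no basis of }J\},$$
which is $\infty$ for primitive words and $1$ for nontrivial proper powers. For the character $\std$ of $S_n$ that counts fixed points minus one, Puder and Parzanchevski \cite{PP} proved that if $\pi(w)<\infty$, then
\begin{equation}\label{PPTheorem}
\EE_w[\std]=c_w\,n^{1-\pi(w)}+O(n^{-\pi(w)})\qquad\text{with } c_w>0.
\end{equation}
The same exponent appears in bounds for unitary groups \cite{MP,Br} and wreath products \cite{Sh}. Hanany and Puder \cite[Conjecture 1.13]{HP} proposed that for every natural family of groups and irreducible characters,
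\begin{equation}\label{Conjecture}
\EE_w[\chi]=O\big(\chi(1)^{1-\pi(w)}\big).
\end{equation}
For the stable characters of $\GL_N(\FF_q)$, Ernst-West, Puder and Seidel \cite[Conjecture 1.15]{EPS} conjectured (\ref{Conjecture}) with $\pi(w)$ replaced by $\pi_q(w)\leq\pi(w)$. This is the least rank of a proper right ideal of $\FF_q[F]$ that contains $w-1$, but not as a basis element.

A difficulty with (\ref{Conjecture}) is that the existing arguments start from an integration formula for one particular family. For the stable characters of $S_n$ and words that are not powers, \cite{HP} gives $O(n^{-\pi(w)})$ when $\chi\neq 1,\std$, and Cassidy \cite{Ca} gives $O(\chi(1)^{-1})$. A related estimate for $\Un(N)$ is in \cite{MS}. Ta Shma \cite{TS} proved (\ref{Conjecture}) for $S_n$ and generic words, but found that it fails for
\begin{equation}\label{TaShmaWord}
w_0=(abab^{-1})^2cac^{-1}.
\end{equation}
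The goal of this paper is to determine how much of (\ref{Conjecture}) is in fact universal.

For a nontrivial irreducible character $\chi$, let
\begin{align*}
m_\ell(\chi)&=\max\{\langle\chi^s\bar\chi^t,1\rangle\mid s+t\leq\ell\},\\
D_\ell(\chi)&=\min\{\psi(1)\mid \psi\neq 1\text{ is an irreducible constituent of some $\chi^s\bar\chi^t$ with } s+t\leq \ell\}.
\end{align*}
A family of pairs $(G,\chi)$ has \emph{bounded moments} if each $m_\ell(\chi)$ is bounded along it. The stable characters of the families above all have this property. For a word of length $\ell$ there are three cases.
\begin{description}
\item[Case 1.] $\pi(w)\leq 2$. Then (\ref{Conjecture}) holds in every family with bounded moments. In fact, Theorem \ref{NonPower} gives $|\EE_w[\chi]|\leq m_\ell(\chi)^{|B|}/\chi(1)$ for every compact group and every $w\neq1$ that is not a proper power.
\item[Case 2.] $\chi(1)=O(D_\ell(\chi))$. Again (\ref{Conjecture}) holds in every such family. Theorem \ref{Universal} gives $|\EE_w[\chi]|\leq C\,D_\ell(\chi)^{1-\pi(w)}$, where $C$ depends only on $\ell$ and $m_\ell(\chi)$.
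\item[Case 3.] Neither condition holds. Here we show that (\ref{Conjecture}) fails for $\Un(N)$ and $\GL_N(\FF_q)$ as well. For stable characters of $S_n$ of degree $\asymp n^k$, Theorem \ref{Symmetric} gives
$$\EE_w[\chi]=O\big(n^{-(k+\pi(w)-2)}\big),$$
and this exponent is attained for every $k\geq 1$ and every finite value $\pi(w)\geq 2$.
\end{description}

Our approach resembles the one Bragg and Thiem \cite{BT} introduced for restrictions of supercharacters. They reach an inaccessible coefficient by factoring its computation through intermediate modules, which they peel off one layer at a time. We write $\EE_w[\chi]$ as a contraction of invariant tensors and factor it in two ways, peeling either one edge or one vertex of the Whitehead graph at a time. Each factor can be estimated by Schur's lemma, so no integration formula is needed. We borrow one of their identities, but no supercharacter theory.

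Section \ref{SectionPreliminaries} fixes the combinatorics of words and the contraction formula. Sections \ref{SectionNonPower} and \ref{SectionPeel} treat Cases 1 and 2. Section \ref{SectionSymmetric} proves the bound for symmetric groups, and Section \ref{SectionExamples} gives the examples needed for Case 3.

\vspace{.3cm}

\noindent\textbf{Some remarks on notation.} In asymptotic statements $w$, $k$ and $q$ are fixed. We write $f\asymp f'$ if each is $O$ of the other. Graphs may have multiple edges. Since $\chi$ is always a character, the Euler characteristic of a graph $\Lambda$ is written $e(\Lambda)$.

\section{Preliminaries}\label{SectionPreliminaries}

Fix a nontrivial cyclically reduced word $w=w_1\cdots w_\ell$ in which every letter of $B$ occurs. Neither assumption affects $\EE_w[\chi]$ or $\pi(w)$. This section describes the graphs and subgroups attached to $w$, and rewrites $\EE_w[\chi]$ as a contraction.

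\subsection{Whitehead graphs}

The \emph{corner} $i\in\ZZ/\ell$ is the position between $w_i$ and $w_{i+1}$. Let $p_i=w_1\cdots w_i$ for $0\leq i<\ell$. The \emph{Whitehead graph} of $w$ has vertex set $B\cup B^{-1}$, and for each corner $i$ an edge joining $w_i^{-1}$ to $w_{i+1}$. It has no loops. Let $S_h$ be the set of edges at the vertex $h$.

An occurrence of $b^{\pm1}$ in $w$ lies between two corners. Its \emph{tail} is the corner before $b$ or after $b^{-1}$, and its \emph{head} is the other one. Tails identify the set of these occurrences with $S_b$, and heads identify it with $S_{b^{-1}}$. We use both identifications freely.

Louder and Wilton \cite{LW17} proved that if $w$ is not a proper power, then the loop $w$ in the rose lifts to an embedded loop in the product of the rose with $\mathbb{R}$. Ordering corners by height gives the following form of their result.

\begin{lemma}[\cite{LW17}]\label{Stacking}
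If $w$ is not a proper power, then there is a total order on the corners such that, for each $b\in B$, tails and heads induce the same order on the occurrences of $b^{\pm1}$.
\end{lemma}

Such an order is a \emph{stacking}. We will combine it with the inequality
\begin{equation}\label{Cycle}
\sum_{i}\min(a_i,a_{i+1})\leq\sum_i a_i-\big(\max_i a_i-\min_i a_i\big)
\end{equation}
for real numbers $a_i$ arranged around a cycle. To see this, follow each of the two arcs from a largest entry to a smallest entry, and bound the minimum of each consecutive pair by the entry reached second.

\subsection{Algebraic extensions}

A subgroup $L$ containing $w$ is an \emph{algebraic extension} of $w$ if no proper free factor of $L$ contains $w$. Let $\Alg(w)$ be the set of such $L\leq F$. By the Kurosh theorem, a free factor of $J$ meets any $L\leq J$ in a free factor of $L$. Thus each subgroup $J\ni w$ has a smallest free factor $J^0$ containing $w$, and $J^0$ is the largest element of $\Alg(w)$ inside $J$. Likewise, if $w$ is primitive in $J$, then it is primitive in every subgroup of $J$ that contains it.

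For $w\in J\leq F$, let $\Gamma_J$ be the subgraph traced by $w$ in the Schreier graph of $J\backslash F$. Its fundamental group is a free factor of $J$. Two occurrences of $b^{\pm 1}$ with tails $i,i'$ cross the same edge of $\Gamma_J$ exactly when $Jp_i=Jp_{i'}$. Call the resulting partition of the occurrences $P_b^J$.

Let $\EE_w^J$ be the expectation obtained by assigning independent Haar elements to the edges of $\Gamma_J$ and multiplying along $w$. Choosing a spanning tree shows that this is the word measure of $w$ as an element of $\pi_1(\Gamma_J)$. Word measures are unchanged by a change of basis or by passing to a free factor, so $\EE_w^J$ depends only on the isomorphism type of $(J^0,w)$.

Define the \emph{weight}
$$\wt(w)=\sum_{b\in B}5^{|S_b|}\leq 5^\ell.$$
For $L\in\Alg(w)$, let $\wt(L,w)$ be the least weight of the cyclic reduction of $w$ over all bases of $L$. Such an $L$ equals $\pi_1(\Gamma_L)$, so $\Alg(w)$ is finite. The basis coming from a spanning tree of $\Gamma_L$ shows that
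\begin{equation}\label{WeightDrop}
\wt(L,w)\leq\wt(w).
\end{equation}
Given $\chi$, we follow \cite{PP} and define numbers $R(L,w)$ by M\"obius inversion on $\Alg(w)$, so that
\begin{equation}\label{Inversion}
\EE_w^J[\chi]=\sum_{L\in\Alg(w),\ L\leq J}R(L,w).
\end{equation}
Passing to $J^0$ shows that (\ref{Inversion}) holds for all $J\ni w$. The number $R(L,w)$ depends only on $\chi$ and the isomorphism type of $(L,w)$.

We need Whitehead's cut vertex lemma \cite{Wh} for this particular weight.

\begin{lemma}\label{Whitehead}
If $F\in\Alg(w)$ and $\wt(w)=\wt(F,w)$, then the Whitehead graph of $w$ is connected and has no cut vertex.
\end{lemma}

\begin{proof}
Let $U$ be a set of vertices with $h\in U$ and $h^{-1}\notin U$, and let $\epsilon$ be its indicator function. Consider the automorphism that fixes $h$ and sends each letter $a\neq h^{\pm1}$ to $h^{\epsilon(a)}ah^{-\epsilon(a^{-1})}$. Up to conjugacy, it deletes every $h^{\pm1}$ from $w$ and inserts $h^{\epsilon(w_{i+1})-\epsilon(w_i^{-1})}$ at each corner $i$. By minimality, at least $|S_h|$ edges leave $U$.

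In particular, every component is closed under inversion. Since $w_i^{-1}$ is adjacent to $w_{i+1}$, there is only one component. If $h$ were a cut vertex, we could take $U$ to be $h$ together with a component of its complement that avoids $h^{-1}$. Fewer than $|S_h|$ edges would leave this set.
\end{proof}

\subsection{Contractions}

Let $W=\CC^d$ be a unitary module affording $\chi$. For $b\in B$, let $W_b$ be the tensor product with a factor $W$ for each occurrence of $b$ and a factor $\overline W$ for each occurrence of $b^{-1}$. For tensors $v_h:\{1,\ldots,d\}^{S_h}\to\CC$ and matrices $T_b\in\mathrm{End}(W_b)$, let
$$\langle v\rangle=\sum_{x}\prod_{h\in B\cup B^{-1}}v_h(x|_{S_h})\qquad\text{and}\qquad Z(T)=\sum_x\prod_{b\in B}T_b(x|_{S_b},x|_{S_{b^{-1}}}),$$
where $x$ runs over all functions from the corners to $\{1,\ldots,d\}$. If $T_b=y_bz_b^*$ for all $b$, then $Z(T)=\langle v\rangle$ with $v_b=y_b$ and $v_{b^{-1}}=\bar z_b$.

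Expanding the trace shows that $\chi(w(g))=Z(T)$, where $T_b$ is the action of $g_b$ on $W_b$. For a partition $P$ of the occurrences of $b^{\pm1}$, the group $G^P$ acts on $W_b$ block by block. Let $\Pi_P$ be the orthogonal projection onto its invariants. Integrating gives
\begin{equation}\label{Contraction}
\EE_w^J[\chi]=Z\big((\Pi_{P_b^J})_{b\in B}\big).
\end{equation}

\section{Words that are not powers}\label{SectionNonPower}

This section peels one corner at a time. The argument is a module version of the counting along a stacking in \cite{LW17}, which has its roots in \cite{DH}. Polymatroid and alternating refinements of that count appear in \cite{ST,TS}.

\subsection{Chains of intermediate modules}

Let $\chi$ be irreducible, and order the factors of $W_b$ as $X_1,\ldots,X_n$. A \emph{chain} consists of irreducible modules $U_0=\CC,U_1,\ldots,U_n=\CC$ and isometric intertwiners
$$A_t:U_t\longrightarrow U_{t-1}\otimes X_t.$$
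Composing the $A_t$ gives a unit vector in $W_b^G$. By decomposing $X_1$, then each summand tensored with $X_2$, and so on, we obtain an orthonormal basis of $W_b^G$ consisting of such vectors.

Attach to the $t$th occurrence the ratio $\gamma=\dim U_t/\dim U_{t-1}$. In orthonormal coordinates, $A_t$ is an array $A(u,x;u')$ indexed by bases of $U_{t-1}$, $X_t$ and $U_t$.

\begin{lemma}\label{Bend}
The array $A$ has operator norm $1$ as a matrix from $(u,x)$ to $u'$, and operator norm $\sqrt\gamma$ as a matrix from $u$ to $(x,u')$.
\end{lemma}

\begin{proof}
The first matrix is the transpose of an isometry. The Gram matrix of the second is, up to conjugation, the partial trace of $A_tA_t^*$ over $X_t$. This is an intertwiner of $U_{t-1}$ with trace $\dim U_t$, so it is the scalar $\gamma$ by Schur's lemma.
\end{proof}

\begin{theorem}\label{NonPower}
If $w$ is not a proper power, then for every compact group $G$ and every irreducible character $\chi$,
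$$|\EE_w[\chi]|\leq\frac{1}{\chi(1)}\prod_{b\in B}\dim W_b^G.$$
\end{theorem}

\begin{proof}
Fix a stacking, and use it to order the factors of each $W_b$. Expand each projection in (\ref{Contraction}), with $J=F$, in a basis of chains. It suffices to show that $|\langle v\rangle|\leq 1/d$ whenever each $v_b$ comes from a chain and $v_{b^{-1}}=\bar v_b$. Let $\gamma_i$ be the ratio attached to the occurrence $w_i$.

Process the corners in increasing order. By Lemma \ref{Stacking}, at each vertex $h$ the processed corners form an initial segment of its chain, ending at some module $U_h$. Let $\xi$ be the contraction of all the arrays in these initial segments. It has one free index in each $U_h$, and it begins as $1$ and ends as $\langle v\rangle$.

The corner $i$ joins two distinct vertices, and processing it replaces $\xi$ by
$$\xi'(u',y',\ldots)=\sum_{u,y,x}\xi(u,y,\ldots)\,A(u,x;u')\,A'(y,x;y'),$$
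where $A$ and $A'$ have ratios $\gamma_i$ and $\gamma_{i+1}$. Apply $A$ from $u$ to $(x,u')$, and then $A'$ from $(y,x)$ to $y'$. Lemma \ref{Bend} gives $\|\xi'\|^2\leq\gamma_i\|\xi\|^2$. By symmetry the same holds with $\gamma_{i+1}$, so
$$|\langle v\rangle|^2\leq\prod_{i}\min(\gamma_i,\gamma_{i+1}).$$
In each chain the ratios multiply to $1$. The first ratio is $d$, and the last is $1/d$ because $U_{n-1}\cong\overline{X}_n$. Applying (\ref{Cycle}) to $\log\gamma_i$ bounds the product by $d^{-2}$, as desired.
\end{proof}

\begin{example}
For $w=aba^{-1}b^{-1}$, both spaces of invariants are lines, and Frobenius' formula $\EE_w[\chi]=1/\chi(1)$ gives equality for every $G$ and $\chi$.
\end{example}

\subsection{The finite general linear groups}

For $g\in\GL_N(\FF_q)$, let $\fix(g)=q^\nu$, where $\nu=\dim\ker(g-1)$. The decomposition of rainbow characters into core characters in \cite{BT} amounts to the identity
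$$q^{s\nu}=\sum_{j=0}^s\qbin{s}{j}(q^\nu-1)(q^\nu-q)\cdots(q^\nu-q^{j-1}).$$
The $j$th product counts independent $j$-tuples of fixed vectors, so its mean is $1$ for $j\leq N$ and $0$ otherwise. Thus
\begin{equation}\label{Galois}
\langle\fix^s,1\rangle\leq\sum_{j}\qbin{s}{j},
\end{equation}
and Theorem \ref{NonPower} gives a bound that is valid for all $N$, $k$ and $q$.

\begin{corollary}
If $w$ is not a proper power and $\chi$ is an irreducible constituent of $\fix^k$, then
$$|\EE_w[\chi]|\leq\frac1{\chi(1)}\prod_{b\in B}\sum_j\qbin{k|S_b|}{j}.$$
\end{corollary}

\section{A peeling approach to the primitivity rank}\label{SectionPeel}

This section peels one vertex at a time. Fix a nontrivial irreducible character $\chi$, and let $m=m_\ell(\chi)$ and $D=D_\ell(\chi)$.

\subsection{Cut modules}

Let $r=|B|$, and order the vertices of the Whitehead graph as $h_1,\ldots,h_{2r}$. Write $S_h=S_h^-\sqcup S_h^+$ according to whether an edge leads to an earlier or a later vertex, and call this partition $Q_h$. Let $\|v\|_h$ be the operator norm of $v$ as a matrix from its $S_h^-$ indices to its $S_h^+$ indices. It is at most the Euclidean norm of $v$. The following estimate is of the kind used by Mingo and Speicher \cite{MSp}.

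\begin{lemma}\label{Peel}
We have $|\langle v\rangle|\leq\prod_h\|v_h\|_h$.
\end{lemma}

\begin{proof}
Let $M_j$ be the tensor product with one factor $\CC^d$ for each edge leaving $\{h_1,\ldots,h_j\}$. The matrix $v_{h_j}$, tensored with an identity, maps $M_{j-1}$ to $M_j$. The composite map $\CC=M_0\to M_{2r}=\CC$ is $\langle v\rangle$.
\end{proof}

The gain at each vertex comes from the multiplicity argument familiar from quasirandom groups \cite{Go}.

\begin{lemma}\label{Gain}
Let $h=b^{\pm1}$ with $|S_h|\leq\ell$, let $P$ be a partition of $S_h$, and let $P\wedge Q_h$ be its common refinement with $Q_h$. If $y\in W_b$ is a unit vector, then
$$\|(\Pi_P-\Pi_{P\wedge Q_h})y\|_h\leq D^{-1/2}.$$
\end{lemma}

\begin{proof}
Write $W_b=W^-\otimes W^+$ according to $Q_h$. The vector in question is $G^P$-invariant, so its matrix $T$ is a $G^P$-intertwiner from $(W^-)^*$ to $W^+$. The image of $\Pi_{P\wedge Q_h}$ is $(W^-)^{G^P}\otimes(W^+)^{G^P}$, so $T$ vanishes on invariants and its image has no trivial constituent.

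Every nontrivial irreducible constituent of $W^+$ is an outer tensor product in which some factor has dimension at least $D$. If $T\neq0$, the top eigenspace of $TT^*$ therefore has dimension at least $D$. Hence $D\|T\|^2\leq\tr(TT^*)\leq1$.
\end{proof}

\subsection{Split words}

\begin{theorem}\label{Universal}
There is a constant $C$, depending only on $\ell$ and $m$, such that
$$|R(L,w)|\leq C\,D^{1-\rk L}\quad\text{for all $L\in\Alg(w)$,}\qquad\text{and}\qquad|\EE_w[\chi]|\leq C\,D^{1-\pi(w)}.$$
\end{theorem}

The proof has three steps. We first remove the trivial intermediate module at all but two vertices, which leaves a contraction of size $O(D^{1-r})$. We then recognize the removed terms as expectations for words of smaller weight. These words may have smaller primitivity rank than $w$, so the last step uses M\"obius inversion to cancel their large contributions.

\begin{proof}
The second bound follows from the first by (\ref{Inversion}). Indeed, $R(\langle w\rangle,w)=0$, and every other $L\in\Alg(w)$ has rank at least $\pi(w)$.

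By (\ref{WeightDrop}), it suffices to prove the first bound for all algebraic pairs of weight at most $5^\ell$. There are finitely many up to isomorphism, and we induct on the weight. Rename the pair under consideration $(F,w)$, keeping $\ell$, $m$ and $D$ fixed. Choose a basis of least weight and conjugate $w$ to be cyclically reduced. Then $|S_h|\leq\ell$ for every $h$.

A connected graph without cut vertices has an $st$-numbering \cite{LEC}, that is, an ordering in which every vertex other than the first and last has both an earlier and a later neighbor. By Lemma \ref{Whitehead} we may fix one. Let $I$ be the set of its $2r-2$ inner vertices, so that $Q_h$ has two nonempty blocks for $h\in I$.

For $w\in J\leq F$ and $h=b^{\pm1}$, let
$$X_h^J=\begin{cases}\Pi_{P_b^J}-\Pi_{P_b^J\wedge Q_h}&\text{if }h\in I,\\ \Pi_{P_b^J}&\text{otherwise,}\end{cases}\qquad\text{and}\qquad Z_J=Z\big((X_b^JX_{b^{-1}}^J)_{b\in B}\big).$$
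We have $X_b^JX_{b^{-1}}^J=\sum_y(X_b^Jy)(X_{b^{-1}}^Jy)^*$, where $y$ runs over an orthonormal basis of the image of $\Pi_{P_b^J}$. This basis has at most $m^\ell$ elements, so Lemmas \ref{Peel} and \ref{Gain} give
\begin{equation}\label{Step1}
|Z_J|\leq m^{\ell r}D^{1-r}.
\end{equation}

For $Y\subseteq I$, define a word $w_Y$ in a free group $F_Y$, together with a surjection $\varphi_Y:F_Y\to F$, by treating each $b\in B$ as follows.
\begin{itemize}
\item If neither $b$ nor $b^{-1}$ is in $Y$, keep the letter $b$.
\item If exactly one $h\in\{b,b^{-1}\}$ is in $Y$, replace each occurrence of $b^{\pm1}$ by $b_s^{\pm1}$, where $s\in\{1,2\}$ is its block in $Q_h$. Let $\varphi_Y(b_s)=b$.
\item If both are in $Y$, replace each occurrence by $(b_sb'_t)^{\pm1}$, where $s$ and $t$ are its blocks in $Q_b$ and $Q_{b^{-1}}$. Let $\varphi_Y(b_s)=b$ and $\varphi_Y(b'_t)=1$.
\end{itemize}
Then $w_Y$ is cyclically reduced and $\varphi_Y(w_Y)=w$. A split letter is replaced by at most four letters, each occurring strictly less often, so
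\begin{equation}\label{Lighter}
\wt(w_Y)<\wt(w)\qquad\text{for }Y\neq\emptyset.
\end{equation}

The Schreier graph of $\varphi_Y^{-1}(J)$ has vertex set $J\backslash F$. In the third case above, two occurrences share their first edge when they lie in the same block of $P_b^J\wedge Q_b$. They share their second edge when they lie in the same block of $P_b^J\wedge Q_{b^{-1}}$. Integrating over these edges gives the matrix $\Pi_{P_b^J\wedge Q_b}\Pi_{P_b^J\wedge Q_{b^{-1}}}$. The first two cases give $\Pi_{P_b^J}$ and $\Pi_{P_b^J\wedge Q_h}$. These are exactly the terms in the expansion of $X_b^JX_{b^{-1}}^J$, so by (\ref{Inversion}),
\begin{equation}\label{Step2}
Z_J=\sum_{Y\subseteq I}(-1)^{|Y|}\,\EE_{w_Y}^{\varphi_Y^{-1}(J)}[\chi]=\sum_{Y\subseteq I}(-1)^{|Y|}\sum_{\substack{L\in\Alg(w_Y)\\ \varphi_Y(L)\leq J}}R(L,w_Y).
\end{equation}

Let $\mathcal L$ be the finite poset of all subgroups $\varphi_Y(L)$ with $Y\subseteq I$ and $L\in\Alg(w_Y)$. Its largest element is $F$. If $\mu$ is its M\"obius function, then (\ref{Step2}) gives
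\begin{equation}\label{Step3}
\sum_{J\in\mathcal L}\mu(J,F)Z_J=R(F,w)+\sum_{Y\neq\emptyset}(-1)^{|Y|}\sum_{\substack{L\in\Alg(w_Y)\\ \varphi_Y(L)=F}}R(L,w_Y).
\end{equation}
The left side is $O(D^{1-r})$ by (\ref{Step1}). Each $L$ on the right surjects onto $F$, so it has rank at least $r$. By (\ref{WeightDrop}) and (\ref{Lighter}), $\wt(L,w_Y)<\wt(F,w)$, so $R(L,w_Y)=O(D^{1-r})$ by induction. All the constants depend only on $\ell$ and $m$, and the bound for $R(F,w)$ follows.
\end{proof}

\begin{corollary}\label{TrueCases}
In any family of compact groups and nontrivial irreducible characters with bounded moments, (\ref{Conjecture}) holds if $\pi(w)\leq2$ or if $\chi(1)=O(D_\ell(\chi))$. In particular, it holds for all words in two generators.
\end{corollary}

\begin{proof}
The claim is immediate for $w=1$, and $\EE_w[\chi]=0$ for primitive $w$. Use Theorem \ref{NonPower} if $\pi(w)=2$, and Theorem \ref{Universal} otherwise.
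\end{proof}

\begin{example}
For odd $q$, the Weil character $\omega$ of $\mathrm{Sp}_{2N}(\FF_q)$ satisfies $|\omega|^2=\fix$ and has two constituents, of degrees $(q^N\pm1)/2$ \cite{Ho}. Witt's theorem bounds the moments of $\fix$. For large $N$, every nontrivial irreducible character has degree at least $(q^N-1)/2$ \cite{TZ}. Thus both constituents satisfy (\ref{Conjecture}) for every word.
\end{example}

\section{The symmetric groups}\label{SectionSymmetric}

For a partition $\lambda$ of $k\geq1$, let $\chi_\lambda$ be the character of $S_n$ of shape $(n-k,\lambda)$, so that $\chi_\lambda(1)\asymp n^k$. This section shows that for $\chi_\lambda$ the two gains above can be combined. Throughout, $w$ is not a proper power and $n$ is large.

\subsection{The top module}

On functions of $\{1,\ldots,n\}^k$, let $\av_a$ average over the $a$th coordinate, and let $\delta_{ab}$ multiply by the indicator that coordinates $a$ and $b$ agree. Let $H$ be the common kernel of all these operators, and let $\Theta$ be the orthogonal projection onto $H$. Cassidy \cite{Ca} works with an explicit formula for such projections. We need only the following.

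\begin{lemma}\label{Top}
As an $S_n\times S_k$-module, $H\cong\bigoplus_{\lambda\vdash k}S^{(n-k,\lambda)}\otimes S^\lambda$. Moreover, $\Theta$ is a linear combination, with bounded coefficients, of boundedly many products of the $\av_a$ and $\delta_{ab}$.
\end{lemma}

\begin{proof}
Let $E=\prod_{a<b}(1-\delta_{ab})$ and $K=\sum_aE\,\av_aE$. Since the $\av_a$ are orthogonal projections, $H$ is the kernel of $K$ on the image of $E$. By Pieri's rule, this image is the sum of the $S^\nu\otimes S^\lambda$ for which $\nu/\lambda$ is a horizontal strip. Here $\nu_1\geq n-k$, with equality only for $\nu=(n-k,\lambda)$.

Sort the transpositions of $S_n$ by how many entries of an injective tuple they move. This shows that $nK$ acts on $S^\nu\otimes S^\lambda$ by the scalar
$$k+\mathrm{ct}(\nu)-\mathrm{ct}(\lambda)-\binom{n-k}{2},$$
where $\mathrm{ct}$ is the sum of the contents of a partition. The scalar is $0$ for $\nu=(n-k,\lambda)$, and is $jn+O(1)$ if $\nu_1=n-k+j$. This proves the first claim. The second follows from $\Theta=E\prod_\theta(1-K/\theta)$, where $\theta$ runs over the boundedly many nonzero eigenvalues of $K$, all of which are at least $1/2$.
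\end{proof}

\subsection{A dependence inequality}

Let $\mathcal C$ be the cycle spelling $w$, with each edge subdivided into a tail half and a head half, and let $\widetilde{\mathcal C}$ be a $k$-fold cover of $\mathcal C$. The $k$ lifts of an occurrence of $b^{\pm1}$ are its \emph{strands}. A partition of all the $b$-strands is \emph{admissible} if each block has at least two strands, no two of which lie over the same occurrence.

Given admissible partitions $\sigma_b$ and $\tau_b$ for each $b$, form a graph $\Lambda$ from $\widetilde{\mathcal C}$ by gluing tail halves according to $\sigma_b$ and head halves according to $\tau_b$. Let $\overline\Lambda$ be the further quotient that identifies the $k$ lifts of each vertex and edge of $\mathcal C$. The next lemma is a version of the dependence theorem of Louder and Wilton \cite{LW22}, and we adapt their proof.

\begin{lemma}\label{Dependence}
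We have $e(\Lambda)\leq e(\overline\Lambda)-(k-1)$.
\end{lemma}

\begin{proof}
We may assume $k\geq2$. For a cell $x$ of $\mathcal C$, let $V_x$ be the span of the differences of the images of its lifts, in the real vector space on the cells of $\Lambda$. If $y$ is a cell of $\overline\Lambda$, then the sum of the $V_x$ over $y$ has dimension one less than the number of cells of $\Lambda$ over $y$.

A stacking orders the cells of $\mathcal C$ over each $y$. Let $a(x)$ be the dimension of $V_x$ modulo the earlier $V_{x'}$ over the same $y$. Then
$$e(\overline\Lambda)-e(\Lambda)=\sum_{\text{edges }x}a(x)-\sum_{\text{vertices }z}a(z).$$
If $z$ is an endpoint of $x$, the endpoint map sends $V_x$ onto $V_z$ and sends earlier spaces into earlier spaces. Thus $a(z)\leq a(x)$. The first edge over any $y$ has $a(x)=k-1$. By (\ref{Cycle}), it suffices to find an edge with $a(x)=0$, either for the stacking or for its reverse.

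Fix an edge $y$ of $\overline\Lambda$. Form the bipartite graph that joins each edge of $\mathcal C$ over $y$ to the $k$ edges of $\Lambda$ given by its lifts. By admissibility, this is a simple graph with all degrees at least two. It therefore has a $2$-connected block containing at most one cut vertex. This block contains at least two edges of $\mathcal C$. After reversing the stacking if necessary, the last of them, $x$, is not a cut vertex. All $k$ neighbors of $x$ then lie in the block, and they remain connected there when $x$ is deleted. Hence $V_x$ lies in the sum of the earlier spaces, and $a(x)=0$.
\end{proof}

\subsection{The combined bound}

\begin{theorem}\label{Symmetric}
If $2\leq\pi(w)<\infty$ and $\lambda\vdash k\geq1$, then $\EE_w[\chi_\lambda]=O\big(n^{-(k+\pi(w)-2)}\big)$.
\end{theorem}

\begin{remark}
The cases $k=1$, $k=2$ and $\pi(w)=2$ are the bounds of \cite{PP}, \cite{HP} and \cite{Ca}, respectively. In every other case the theorem improves on all three.
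\end{remark}

\begin{proof}
By Lemma \ref{Top}, $\chi_\lambda$ is a fixed linear combination of the functions $f_s(g)=\tr(gs,H)$ for $s\in S_k$. Fix $s$. Compute $f_s(w(g))$ on the full space of functions, with $\Theta$ inserted at every corner and $s$ inserted at corner $0$. The resulting index strands form a $k$-fold cover $\widetilde{\mathcal C}$.

We first expand $\EE_w^J[f_s]$ into terms that do not depend on $J$. A random permutation sends one tuple to another with probability $1/(n)_{|\alpha|}$ if both have equality pattern $\alpha$, and with probability $0$ otherwise. Here $|\alpha|$ is the number of blocks and $(n)_j$ is the falling factorial. The indicator of the pattern $\alpha$ is $\sum_{\sigma\geq\alpha}\mu(\alpha,\sigma)\delta_\sigma$, where $\delta_\sigma$ is the indicator of being constant on the blocks of $\sigma$. Order the blocks of $\alpha$ by their least strands. Then
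$$\frac1{(n)_{|\alpha|}}=n^{-|\alpha|}\prod_{j=0}^{|\alpha|-1}\frac1{1-j/n}=\sum_\eta n^{-|\alpha|-|\eta|},$$
where $\eta$ assigns to each block a finite sequence of \emph{links} to earlier blocks, and $|\eta|$ is the total number of links.

A \emph{term} $t$ is a choice of $(\alpha_b,\sigma_b,\tau_b,\eta_b)$ for each $b$, with $\alpha_b\leq\sigma_b\wedge\tau_b$. Its value is
$$\mathrm{val}(t)=N(\sigma,\tau)\prod_{b\in B}\mu(\alpha_b,\sigma_b)\mu(\alpha_b,\tau_b)\,n^{-|\alpha_b|-|\eta_b|},$$
where $N(\sigma,\tau)$ is the contraction of the corner operators with $\delta_{\sigma_b}$ at the tails and $\delta_{\tau_b}$ at the heads. Write $|\alpha|$ and $|\eta|$ for the totals over $b$.

Let $J(t)$ be generated by $w$ and by all $p_ip_{i'}^{-1}$, where $i,i'$ are the tails of two strands that lie in a common block of $\sigma_b$ or $\tau_b$, or in linked blocks of $\alpha_b$. Applying the expansion to each edge of $\Gamma_J$ retains exactly those terms whose blocks and links respect the partitions $P_b^J$. Thus
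$$\EE_w^J[f_s]=\sum_{t:\ J(t)\leq J}\mathrm{val}(t).$$
The number of terms grows at most exponentially with $|\eta|$, so the series converges absolutely for large $n$, and to any fixed order only finitely many terms matter.

If $w$ is primitive in $J$, then the left side is zero, because $H$ has no invariants. There are finitely many subgroups $J(t)$, and primitivity passes to subgroups. By induction on inclusion, the terms for which $w$ is primitive in $J(t)$ sum to zero. It remains to bound a single term with $\rk J(t)\geq\pi(w)$.

Since $\Theta$ annihilates each $\av_a$ and $\delta_{ab}$ on both sides, $N(\sigma,\tau)=0$ unless all the $\sigma_b$ and $\tau_b$ are admissible. Assume they are, form $\Lambda$, and let $v$ be the number of its vertices that come from corners. With every $\Theta$ replaced by the identity, the contraction is $n^v$. Inserting $\delta_{ab}$ cannot increase the number of free indices. Inserting $\av_a$ adds at most one free index and divides by $n$. Hence $N(\sigma,\tau)=O(n^v)$ by Lemma \ref{Top}. The inequality $|\sigma|+|\tau|\leq|\sigma\wedge\tau|+|\sigma\vee\tau|$ for set partitions gives
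$$e(\Lambda)=v+\sum_b\big(|\sigma_b\vee\tau_b|-|\sigma_b|-|\tau_b|\big)\geq v-|\alpha|.$$
Therefore $\mathrm{val}(t)=O(n^{e(\Lambda)-|\eta|})$.

Finally, the loop $w$ in the subdivided graph $\Gamma_{J(t)}$ factors through $\overline\Lambda$. The image of $\pi_1(\overline\Lambda)$ is thus a subgroup of $J(t)$. It contains $w$ and all the generators coming from the $\sigma_b$ and $\tau_b$, and each link requires at most one more generator. So $\pi(w)\leq 1-e(\overline\Lambda)+|\eta|$. By Lemma \ref{Dependence},
$$e(\Lambda)-|\eta|\leq e(\overline\Lambda)-|\eta|-k+1\leq 2-\pi(w)-k,$$
as desired.
\end{proof}

\section{Sharpness and counterexamples}\label{SectionExamples}

This section studies a family of words extending Ta Shma's word (\ref{TaShmaWord}). For $j\geq2$ and $f\geq1$, let
$$w_{j,f}=\big(a^f\cdot b_2a^fb_2^{-1}\cdots b_ja^fb_j^{-1}\big)^2cac^{-1},$$
so that $w_0=w_{2,1}$. Write $\chi^{[2]}(g)=\chi(g^2)$, the difference of the symmetric and exterior squares of $\chi$.

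\begin{proposition}\label{Exact}
For every compact group and every nontrivial irreducible character $\chi$,
$$\EE_{w_{j,f}}[\chi]=\frac1{\chi(1)}\sum_{1\neq\psi\in\mathrm{Irr}(G)}\frac{\langle\chi^{[2]},\psi\rangle}{\psi(1)^{j-1}}\int_G\psi(g^f)^j\chi(g)\,dg.$$
\end{proposition}

\begin{proof}
Schur's lemma gives $\int\psi(xgyg^{-1})\,dg=\psi(x)\psi(y)/\psi(1)$ for irreducible $\psi$. Use this to integrate over $c$, expand $\chi^{[2]}$ into irreducible characters, and then integrate over $b_2,\ldots,b_j$. The term $\psi=1$ vanishes.
\end{proof}

In each application below, only boundedly many $\psi$ contribute, and the inner products and integrals are bounded. The constituents of least degree therefore dominate, provided their contribution is nonzero.

\subsection{Symmetric groups}

\begin{theorem}\label{Sharp}
For every $k\geq1$ and $p\geq2$, there is a word $w$ with $\pi(w)=p$ and $\EE_w[\chi_{(k)}]\asymp n^{-(k+p-2)}$. For $p\geq3$ one may take $w=w_{p-1,k}$.
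\end{theorem}

\begin{proof}
For $p=2$, take the commutator. Otherwise let $j=p-1$. In Proposition \ref{Exact}, each $\psi\neq\std$ that occurs has degree at least a constant times $n^2$, so we check that the term $\psi=\std$ is nonzero.

Let $c_i(g)$ be the number of $i$-cycles of $g$. For large $n$, any fixed polynomial in the $c_i$ has the same mean as for independent Poisson variables of means $1/i$ \cite{DS}. The characters $\chi_{(k)}$ are the coefficients of
$$\Phi_t(g)=(1-t)\prod_i(1+t^i)^{c_i(g)}.$$
The Poisson identity $\EE[(c_1-1)u(c_1)]=\EE[u(c_1+1)-u(c_1)]$ gives
$$\EE[\std(g)\Phi_t(g^2)]=t\,\EE[\Phi_t(g^2)]=\frac{t}{1-t},$$
since all Frobenius--Schur indicators of $S_n$ are $1$. Thus $\langle\chi_{(k)}^{[2]},\std\rangle=1$. Next, $\std(g^k)=\sum_{i\mid k}ic_i-1$, so
$$\EE\big[\Phi_t(g)\exp(z\,\std(g^k))\big]=\exp\Big(-z+\sum_{i\mid k}\frac{(1+t^i)(\exp(iz)-1)}{i}\Big).$$
The exponent on the right has nonnegative coefficients, and its coefficient of $t^kz^j$ is positive. Hence $\int\std(g^k)^j\chi_{(k)}(g)\,dg>0$, and $\EE_w[\chi_{(k)}]\asymp n^{-k-j+1}$.

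In particular, $w$ is not primitive in its free group of rank $p$, so $\pi(w)\leq p$. Proposition \ref{Exact} also gives $\EE_w[\std]=O(n^{-j})$, so $\pi(w)\geq p$ by (\ref{PPTheorem}).
\end{proof}

\subsection{Unitary groups}

The case $k=1$, $p=3$ shows that $\pi(w_0)=3$, so (\ref{Conjecture}) predicts $\EE_{w_0}[\chi]=O(\chi(1)^{-2})$. Let $\rho_k$ be the character of $\Un(N)$ with highest weight $(k,0,\ldots,0,-k)$, of degree $\asymp N^{2k}$.

\begin{proposition}
We have $\EE_{w_0}[\rho_4]\asymp N^{-12}$, so (\ref{Conjecture}) fails for $\Un(N)$.
\end{proposition}

\begin{proof}
A character $\psi$ that contributes to Proposition \ref{Exact} is a constituent of $\rho_4^2$, and $\rho_4$ is a constituent of $\psi^2$. Its highest weight therefore has sum zero, first entry at least $2$, and last entry at most $-2$. Either $\psi=\rho_2$, in which case $\langle\psi^2\rho_4,1\rangle=1$, or $\psi(1)$ is at least a constant times $N^6$. It remains to compute $\langle\rho_4^{[2]},\rho_2\rangle$.

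The character $\rho_k$ is the coefficient of $x^ky^k$ in
$$\Psi_{x,y}(g)=\frac{1-xy}{\det(1-xg)\det(1-y\bar g)}.$$
For large $N$, fixed joint moments of the $\tr(g^i)$ agree with those of independent complex Gaussians of variances $i$ \cite{DS}. Thus, coefficient by coefficient,
$$\int\Psi_{x,y}(g^2)\Psi_{u,v}(g)\,dg=\frac1{(1-xy)(1-xv^2)(1-yu^2)}.$$
The coefficient of $x^4y^4u^2v^2$ is $1$.
\end{proof}

\subsection{Finite general linear groups}

We use the following results of \cite{EPS}. Stable characters have bounded moments (Theorem 1.12). The value $\pi_q(w)$ is $0$, $1$ or $\infty$ exactly when $\pi(w)$ has that value. If $w\neq1$ is not a proper power, then
\begin{equation}\label{RankTwo}
\EE_w[\fix]=2+\kappa\,q^{-N}+O(q^{-2N}),
\end{equation}
where $\kappa$ is the number of right ideals of rank two that contain $w-1$, but not as a basis element (Theorem 1.4).

\begin{theorem}
For every $q$, the conjectured bound $\EE_w[\chi]=O(\chi(1)^{1-\pi_q(w)})$ for stable irreducible characters of $\GL_N(\FF_q)$ holds whenever $\pi_q(w)\leq2$, and for all words in two generators. It fails for $w_0$.
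\end{theorem}

\begin{proof}
The positive statements follow as in Corollary \ref{TrueCases}. For the counterexample, let $\phi_i(g)$ be the number of $g$-invariant subspaces of dimension $i$. Then $\theta=\phi_1-1$ and $\chi=\phi_2-\phi_1$ are stable irreducible characters, of degrees $\asymp q^N$ and $\asymp q^{2N}$.

By \cite{TZ}, there is $c>0$ such that for large $N$, each irreducible character of degree less than $cq^{2N}$ is a linear character times a constituent of $\fix$. Every constituent of $\chi^2$ lies in $\fix^4$ and is trivial on scalars. For $N>5$ the stabilizer of any five vectors has elements of every determinant, so $\fix^5$ has no nontrivial linear constituent. Hence the only constituents of $\chi^2$ of degree less than $cq^{2N}$ are among $1$ and $\theta$. By Proposition \ref{Exact} and (\ref{Galois}),
$$\chi(1)\,\EE_{w_0}[\chi]=\frac{\langle\chi^{[2]},\theta\rangle\langle\theta^2,\chi\rangle}{\theta(1)}+O(q^{-2N}).$$

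There are seven orbits on triples consisting of two lines and a plane, and six orbits on triples of lines. Thus $\langle\theta^2,\chi\rangle=\langle\phi_1^2,\phi_2-\phi_1\rangle=1$.

The mean of $\phi_i(g^2)$ over a subgroup is the number of its orbits on pairs $(U,U')$ of $i$-dimensional subspaces that are preserved by swapping. For the whole group there are $i+1$ such orbits, indexed by $\dim U\cap U'$. For the stabilizer of a line $L$ there are $3i+1$:
\begin{itemize}
\item $i$ with $L\subseteq U\cap U'$,
\item $i$ with $L$ in $U+U'$ but in neither subspace,
\item $i+1$ with $L\not\subseteq U+U'$.
\end{itemize}
By Frobenius reciprocity, $\langle\chi^{[2]},\theta\rangle=(7-4)-(3-2)=2$. Therefore $\EE_{w_0}[\chi]\asymp q^{-3N}$.

On the other hand, for each fixed $s$ and large $N$, the same argument shows that every nontrivial constituent of $\fix^s$ has degree at least a constant times $q^N$. Proposition \ref{Exact} then gives $\EE_{w_0}[\fix]=2+O(q^{-2N})$. By (\ref{RankTwo}), $\pi_q(w_0)\geq3$, so the conjecture would require $\EE_{w_0}[\chi]=O(q^{-4N})$.
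\end{proof}

\begin{remark}
Theorem \ref{Symmetric} and Proposition \ref{Exact} suggest that for words that are not powers, Theorems \ref{NonPower} and \ref{Universal} might combine into a single bound $O(\chi(1)^{-1}D^{2-\pi(w)})$. We have proved this only for the stable characters of symmetric groups, and we do not know whether it holds for all compact groups.
\end{remark}

\end{document}
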